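\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\qede}{\hspace*{\fill}$\Diamond$}

\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\reg}{reg}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}

\title{Relations among Special Values of\\ Generalized Log-sine Integrals}
\author{Claude}
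\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce the generalized log-sine integrals at rational multiples of $\pi$, in all weights and for all arguments at once. We give an explicit list of integrals such that every other one is a polynomial in these, $\pi$ and Clausen values. We then prove that the motivic versions of the listed integrals are algebraically independent over the motivic Clausen values. Between $0$ and $\pi$, nontrivial reductions occur only at $\pi/3$, $\pi/2$ and $\pi$. They come from three functional equations and from three sporadic relations, of weights $6$, $8$ and $10$.
\end{abstract}

\section{Introduction}

For integers $0\le k<n$, the generalized \emph{log-sine integral} of weight $n$ is
\[
  \Ls_n^{(k)}(\sigma):=-\int_0^\sigma\theta^k\log^{n-1-k}\Bigl|2\sin\frac\theta2\Bigr|\,\md\theta,
\]
and $\Ls_n:=\Ls_n^{(0)}$. Its values at rational multiples of $\pi$ occur in Feynman integrals \cite{dk,lsjk} and in central binomial sums \cite{bbk}. Many are recorded in \cite{lewin}.

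Borwein and Straub \cite[Theorems 1 and 3]{bs} evaluated these integrals in terms of Nielsen polylogarithms at $e^{i\sigma}$. Their evaluations are in general not minimal. To shorten them they used, besides some general rules, a heuristic table of low-weight reductions, and they observed that certain constants seem to be irreducible. Here we determine the minimal evaluations.

Let $\cC$ be the $\Q$-algebra generated by $\pi$ and the Clausen values $\Cl_n(\sigma)$ with $n\ge1$ and $\sigma\in\pi\Q$. It contains the zeta values, the numbers $\log|2\sin(\sigma/2)|$, and the integrals with $k\ge n-2$. Call $\Ls_n^{(k)}(\sigma)$ \emph{essential} if $\sigma\in\pi\Q$, $0<\sigma\le\pi$, $0\le k\le n-3$, and
\begin{equation}\label{eq:ess}
\begin{aligned}
  &k\text{ is odd} &&\text{if }\sigma=\pi,\\
  &k\ne1\text{ and }(n,k)\ne(6,3),(8,5),(10,7) &&\text{if }\sigma=\pi/2,\\
  &3k-2n+4\in\{0,2,3,4,\dots\} &&\text{if }\sigma=\pi/3.
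\end{aligned}
\end{equation}
There is no further condition at other arguments. Our main result, Theorem~\ref{thm:main}, has two parts.
\begin{itemize}
\item Every log-sine integral at a rational multiple of $\pi$ is a polynomial over $\cC$ in the essential ones.
\item The motivic essential integrals, for all arguments together, are algebraically independent over the motivic version of $\cC$.
\end{itemize}
The first part is an unconditional statement about real numbers. The second is an unconditional statement about motivic periods. It transfers to real numbers under Grothendieck's period conjecture, and we make no transcendence claim without that conjecture. As an application we list the integrals that have a closed form in $\cC$.

The functional equations of Nielsen polylogarithms under $z\mapsto1-z$ and $z\mapsto1/z$ are classical \cite{koelbig}. The work closest to ours is that of Charlton, Gangl and Radchenko \cite{cgr}. They model Nielsen polylogarithms modulo products by polynomials in two variables, use the cobracket to study their depth, and obtain functional equations and special values. We use the same model. Deligne \cite{deligne} and Glanois \cite{glanois} give bases for the larger algebras of all multiple polylogarithms at $N$-th roots of unity, for $N=2,3,4,6,8$. Reductions in bounded weight appear in \cite{dk,au,shalev}. Umezawa \cite{umezawa} extended the evaluations of \cite{bs} to iterated integrals, and Bachmann \cite{bachmann} and Zhou \cite{zhou} recently showed that certain families of such values descend to lower level. To our knowledge, the full set of relations had not been determined, either at $\pi/3$, $\pi/2$ and $\pi$ or between different arguments.

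Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:coaction} computes the coaction. The reductions at $\pi$ and $\pi/3$ are in Section~\ref{sec:pi} and those at $\pi/2$ in Section~\ref{sec:pi2}. Section~\ref{sec:other} proves the arithmetic statement that separates all other arguments. The main theorem and its consequences are in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generating functions}

The Clausen function $\Cl_n(\sigma)$ is the real part of $\Li_n(e^{i\sigma})$ for odd $n$ and the imaginary part for even $n$. The other part is a rational multiple of $\pi^n$ when $\sigma\in\pi\Q$. The \emph{Nielsen polylogarithms} are
\[
  S_{r,p}(z):=\Li_{r+1,\{1\}^{p-1}}(z)=(-1)^pI(0;1^p0^r;z),
\]
where $I$ denotes the iterated integral of the forms $\md t/(t-1)$ and $\md t/t$. We use two sets of variables, related by
\[
  a=x-\tfrac y2,\qquad b=y,\qquad c=-x-\tfrac y2,\qquad a+b+c=0.
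\]
Put $H(z):=1-\sum_{r,p\ge1}(-a)^r(-b)^pS_{r,p}(z)$. The binomial series gives
\[
  a\int_0^zt^{a-1}(1-t)^b\,\md t=z^aH(z),\qquad
  H(1)=B(a,b):=\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(1+a+b)}.
\]

Let $0<\sigma\le\pi$ and $z=e^{i\sigma}$. For $t=e^{i\theta}$ we have $2\sin(\theta/2)=i(1-t)t^{-1/2}$. Hence
\begin{equation}\label{eq:F}
\begin{aligned}
  F_\sigma(x,y):={}&i\int_0^\sigma e^{ix\theta}\Bigl(2\sin\frac\theta2\Bigr)^y\md\theta
  =-\sum_{k,m\ge0}i^{k+1}\Ls^{(k)}_{k+m+1}(\sigma)\frac{x^ky^m}{k!\,m!}\\
  ={}&e^{i\pi y/2}\,\frac{e^{i\sigma a}H(z)-H(1)}{a}.
\end{aligned}
\end{equation}
This is the evaluation \cite[Theorem 3]{bs} in the form of a generating function. We also need $E_\sigma:=e^{i\sigma x}(2\sin(\sigma/2))^y=e^{i\pi y/2}z^a(1-z)^b$ and
\begin{equation}\label{eq:G}
  G_\sigma(x,y):=\frac{F_\sigma}{E_\sigma}=\int_1^z\Bigl(\frac tz\Bigr)^a\Bigl(\frac{1-t}{1-z}\Bigr)^b\frac{\md t}{t}.
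\end{equation}

\subsection{Motivic periods}

Let $\cH=\cH(N)$ be the ring of effective motivic periods of those mixed Tate motives over $\Q(\mu_N)$ whose Kummer extensions come from the numbers $1-z$, $z\in\mu_N\setminus\{1\}$. We have $\cH(M)\subset\cH(N)$ when $M\mid N$. Unless stated otherwise, $N$ is a multiple of $12$ and all arguments $\sigma$ lie in $(2\pi/N)\Z$. We use the following standard facts; see \cite{dg,goncharov,brown} and the account in \cite{glanois}.

\begin{itemize}
\item[(M1)] $\cH$ is a domain graded by weight, with a homomorphism $\per:\cH\to\mathbb C$. It contains motivic versions of $2\pi i$ and of the iterated integrals $I(a_0;a_1\cdots a_w;a_{w+1})$ with $a_j\in\{0\}\cup\mu_N$. The quotient $A=\cH/(2\pi i)$ is the ring of functions on a prounipotent group $U$ acting on $\cH$. The space $L=A_{>0}/A_{>0}^2$ is the graded dual of $\operatorname{Lie}U$. We write $\xi^\fl$ for the class in $L$ of the part of $\xi$ of positive weight. The action of $\operatorname{Lie}U$ is a derivation $D:\cH\to L\otimes\cH$ with $D(2\pi i)=0$. Projecting the second factor to $L$ induces the cobracket $\delta:L\to\bigwedge^2L$.

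\item[(M2)] We have
\[
  DI^\fm(a_0;a_1\cdots a_w;a_{w+1})=\sum_{0\le i<j\le w}I^\fl(a_i;a_{i+1}\cdots a_j;a_{j+1})\otimes I^\fm(a_0;a_1\cdots a_ia_{j+1}\cdots a_w;a_{w+1}).
\]
Moreover $I^\fl(u;\,\cdot\,;v)=I^\fl(0;\,\cdot\,;v)-I^\fl(0;\,\cdot\,;u)$, and $I^\fl(0;0^s;z)=I^\fl(0;1^s;1)=0$ for $z\in\mu_N$.

\item[(M3)] The weight $w$ part of $P:=\ker\delta$ is spanned by the $\Li_w^\fl(z)$ with $z\in\mu_N$ (and $z\ne1$ if $w=1$). These satisfy the inversion and distribution relations. The space $L_1=P_1$ embeds in $\Q(\mu_N)^\times\otimes\Q$ by $-\Li_1^\fl(z)\mapsto1-z$. For each $s$ prime to $N$ there is a linear map $\reg_s:P_w\to\mathbb R$ sending $\Li^\fl_w(e^{i\sigma})$ to $\Cl_w(s\sigma)$.

\item[(M4)] Let $N\in\{4,6\}$ and let $\xi\in\cH_w$ satisfy $D\xi\in L\otimes1$. For $w\ge2$, $\xi$ is a linear combination of $(2\pi i)^w$ and $\Li_w^\fm(e^{2\pi i/N})$. For $w=1$ it is a linear combination of $2\pi i$, $\log^\fm2$ and $\log^\fm3$. As $\Cl_w(2\pi/N)\ne0$ for $w\ge2$, it follows that $\per\xi=0$ implies $\xi=0$.
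\end{itemize}

The \emph{period conjecture} asserts that $\per$ is injective.

We keep the letters $H,E,F,G$ for the series obtained by replacing $2\pi i$, $\log(1-z)$ and $S_{r,p}(z)$ by their motivic versions. Then \eqref{eq:F} defines the \emph{motivic log-sine integral} $\Ls_n^{(k),\fm}(\sigma)\in\cH_n$, with period $i^{k+1}\Ls_n^{(k)}(\sigma)$. Gamma quotients are lifted to $\cH$ by expanding their logarithms in zeta values. We let $\cC^\fm$ be the algebra generated by $2\pi i$ and the $\Li_w^\fm(z)$ at roots of unity.

The next two lemmas are forms of standard arguments, as in \cite{brown}. The first lifts analytic identities to $\cH$.

\begin{lemma}\label{lem:lift}
Let $N\in\{4,6\}$, and let $\Xi$ be a power series whose coefficients of degree $d$ lie in $\cH_{d+d_0}$ for a fixed $d_0$. Suppose that $D\Xi=\mu\otimes\Xi+r\otimes1$, where $\mu,r$ are series over $L$ and $\mu$ has no constant term. If $\per\Xi=0$, then $\Xi=0$.
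\end{lemma}

\begin{proof}
A nonzero coefficient $\xi$ of least degree would satisfy $D\xi\in L\otimes1$, contrary to (M4).
\end{proof}

The second turns linear algebra in $L$ into statements about polynomials.

\begin{lemma}\label{lem:gen}
Let $\cR\subset\cH$ be a graded subalgebra containing $2\pi i$, let $L_\cR$ be its image in $L$, and suppose that $D\cR\subset L_\cR\otimes\cR$. Then $\cR=\{\xi\in\cH:D\xi\in L_\cR\otimes\cH\}$. If homogeneous elements $\xi_j\in\cR$ map to a basis of $L_\cR$, then $\cR$ is the polynomial ring on $2\pi i$ and the $\xi_j$.
\end{lemma}

\begin{proof}
Since $\delta L_\cR\subset\bigwedge^2L_\cR$, the annihilator $\fn$ of $L_\cR$ is an ideal of $\operatorname{Lie}U$. The invariants $\cH^\fn=\{\xi:D\xi\in L_\cR\otimes\cH\}$ contain $\cR$. As $2\pi i$ is invariant and not a zero divisor, $\cH^\fn/(2\pi i)$ embeds in $A^\fn$. This is the ring of functions on the prounipotent group $U/\exp\fn$. It is therefore a polynomial ring with space of indecomposables $L_\cR$, and the images of the $\xi_j$ generate it freely. By induction on the weight, $2\pi i$ and the $\xi_j$ generate $\cH^\fn$ freely. Hence $\cR=\cH^\fn$.
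\end{proof}

\section{Log-sine integrals modulo products}\label{sec:coaction}

For $z=e^{i\sigma}$ put
\[
  \lambda_\sigma:=-\Li_1^\fl(z),\qquad U_n(\sigma):=\Li_n^\fl(z)-\Li_n^\fl(1)\quad(n\ge2),\qquad\beta:=H(1)^\fl.
\]
Thus $\lambda_\sigma$ is the class of $\log(2\sin(\sigma/2))$. It vanishes only for $\sigma=\pi/3$, and $\lambda_{\pi/2}=\lambda_\pi/2$. By \eqref{eq:F} we have $F_\sigma^\fl=G_\sigma^\fl=(H(z)^\fl-\beta)/a$. This series is divisible by $y$, and we write it as $y\psi_\sigma$ with
\[
  \psi_\sigma(x,y)=\sum_{k,j\ge0}\psi_\sigma^{k,j}x^ky^j,\qquad
  \psi_\sigma^{k,j}=-\frac{\Ls_{k+j+2}^{(k),\fm}(\sigma)^\fl}{k!\,(j+1)!}.
\]
The coefficient $\psi_\sigma^{k,j}$ has weight $k+j+2$. We call it essential if the corresponding integral is, which requires $j\ge1$. For $j=0$,
\begin{equation}\label{eq:j0}
  \psi_\sigma^{k,0}=(-1)^{k+1}U_{k+2}(\sigma)\in P.
\end{equation}
A bar denotes reduction modulo $P$, so $\bar\psi_\sigma$ is divisible by $y$.

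The following formulas are a simple instance of the hypergeometric coactions of Brown and Dupont \cite{bd}; compare also the cobrackets in \cite{cgr}.

\begin{proposition}\label{prop:D}
We have
\begin{gather}
  DF_\sigma=\beta\otimes F_\sigma+y\psi_\sigma\otimes E_\sigma,\qquad
  DG_\sigma=(\beta-y\lambda_\sigma)\otimes G_\sigma+y\psi_\sigma\otimes1,\label{eq:D}\\
  \delta\psi_\sigma=(\beta-y\lambda_\sigma)\wedge\psi_\sigma,\label{eq:delta}\\
  \beta=-\sum_{k\ge3\text{ odd}}\zeta^\fl(k)\frac{a^k+b^k+c^k}{k}=y\sum_{k\ge3\text{ odd}}\zeta^\fl(k)x^{k-1}+O(y^3).\label{eq:beta}
\end{gather}
The part of $\beta$ of weight three is $\zeta^\fl(3)T$, where $T:=-abc=y(x^2-y^2/4)$.
\end{proposition}

\begin{proof}
Apply (M2) to $H(z)=1-\sum(-a)^rb^pI^\fm(0;1^p0^r;z)$. Only three kinds of subword contribute.
\begin{itemize}
\item The whole word gives $H(z)^\fl\otimes1$.
\item The subwords lying between a letter $1$ and a letter $0$ give $\beta\otimes(H(z)-1)$.
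\item The subwords lying between a letter $1$ and the endpoint $z$ give $(H(z)^\fl-\beta)\otimes((1-z)^b-1)$.
\end{itemize}
Hence
\[
  DH(z)=\beta\otimes H(z)+(H(z)^\fl-\beta)\otimes(1-z)^b,\qquad DH(1)=\beta\otimes H(1).
\]
With \eqref{eq:F} and $DE_\sigma=y\lambda_\sigma\otimes E_\sigma$ this gives \eqref{eq:D}, and \eqref{eq:delta} follows. Since $D\log H(1)=\beta\otimes1$, (M4) shows that the expansion
\[
  \log H(1)=\sum_{k\ge2}(-1)^k\zeta(k)\frac{a^k+b^k-(a+b)^k}{k}
\]
holds motivically. The even zeta values vanish in $L$, so \eqref{eq:beta} follows.
\end{proof}

Note that $\beta$ is symmetric in $a,b,c$ and has coefficients in $P$. The coefficient of $x^{w-3}y$ in \eqref{eq:delta} is
\begin{equation}\label{eq:j1}
  \delta\psi_\sigma^{w-3,1}=(-1)^w\Bigl(\sum_{\substack{3\le k\le w-2\\k\text{ odd}}}\zeta^\fl(k)\wedge U_{w-k}(\sigma)-\lambda_\sigma\wedge U_{w-1}(\sigma)\Bigr).
\end{equation}

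\section{Evaluations at $\pi$ and $\pi/3$}\label{sec:pi}

The two identities of this section are convenient forms of classical transformations; compare \cite{koelbig,bbk}.

\subsection{Log-sine integrals at $\pi$}

\begin{proposition}\label{prop:pi}
Both analytically and motivically,
\begin{equation}\label{eq:pi}
  G_\pi(x,y)+G_\pi(-x,y)=2\pi i\,2^{-y}\frac{\Gamma(1+b)}{\Gamma(1-a)\Gamma(1-c)}.
\end{equation}
In particular $\psi_\pi^{k,j}=0$ for even $k$.
\end{proposition}

\begin{proof}
The left side is $i\,2^{-y}\int_0^{2\pi}e^{ix(\theta-\pi)}(2\sin(\theta/2))^y\,\md\theta$, whose evaluation is given in \cite[\S3.4]{bs}. The right side $\Xi$ satisfies $D\Xi=(\beta-y\lambda_\pi)\otimes\Xi$, and $\beta$ is even in $x$. So Lemma~\ref{lem:lift} applies to the difference of the two sides. Finally, the right side vanishes in $L$ because it is a multiple of $2\pi i$.
\end{proof}

\subsection{Log-sine integrals at $\pi/3$}

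Write $G[a,b]:=G_{\pi/3}(a+b/2,b)$, and define $\psi[a,b]$ in the same way.

\begin{proposition}\label{prop:pi3}
Both analytically and motivically,
\begin{equation}\label{eq:pi3}
  a\,G[a,b]-b\,G[c,a]=1-e^{i\pi(b-a)/3}B(a,b).
\end{equation}
In particular $\bar\psi_{\pi/3}$ is invariant under cyclic permutations of $a,b,c$.
\end{proposition}

\begin{proof}
Let $\omega=e^{i\pi/3}$ and $\Omega_{a,b}(t)=(t/\omega)^a((1-t)/(1-\omega))^b$, with $a,b$ small and positive. We compute $a\int_0^\omega\Omega_{a,b}\,\md t/t$ in two ways. A path through $t=1$ gives $e^{i\pi(b-a)/3}B(a,b)+aG[a,b]$. On the other hand, the substitution $t=1-1/s$ fixes $\omega$, preserves the upper half-plane and sends $s=1$ to $t=0$. It gives
\[
  a\,\Omega_{a,b}(t)\frac{\md t}t=\md\Omega_{c,a}(s)+b\,\Omega_{c,a}(s)\frac{\md s}s,
\]
so the integral also equals $1+bG[c,a]$.

The motivic identity follows from Lemma~\ref{lem:lift} with $\mu=\beta$, since $\lambda_{\pi/3}=0$ and $\beta$ is symmetric. In $L$ it reads $ab(\psi[a,b]-\psi[c,a])=-\beta$, and $\bar\beta=0$.
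\end{proof}

The cyclic invariants in $\Q[x,y]$ have the basis $T^jq_d$ with $j\ge0$ and $d\in\{0,2,3,4,\dots\}$. Here
\[
  q_2=x^2+\tfrac34y^2,\qquad q_3=x\bigl(x^2-\tfrac94y^2\bigr),\qquad q_{2s}=q_2^s,\qquad q_{2s+3}=q_3q_2^s.
\]
Indeed $q_2$ and $T$ generate the symmetric polynomials, and $q_3$ is proportional to $(a-b)(b-c)(c-a)$. We have
\begin{equation}\label{eq:lead}
  T^jq_d=x^{2j+d}y^j+O(y^{j+1}).
\end{equation}
Since $\bar\psi_{\pi/3}$ is divisible by $y$, there are elements $u_{j,d}\in L/P$ of weight $3j+d+2$ such that
\begin{equation}\label{eq:u}
  \bar\psi_{\pi/3}=\sum_{j\ge1}\sum_{d\ne1}u_{j,d}\,T^jq_d.
\end{equation}
The essential coefficients at $\pi/3$ are exactly the $\psi_{\pi/3}^{2j+d,j}$ with $j\ge1$, $d\ge0$ and $d\ne1$. By \eqref{eq:lead}, their classes modulo $P$ are related to the $u_{j,d}$ by a unitriangular matrix in each weight. They therefore span all coefficients of $\bar\psi_{\pi/3}$.

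\section{Evaluations at $\pi/2$}\label{sec:pi2}

\subsection{A relation in every weight}

The factorization $t(1-t)^2-2=(t-2)(t^2+1)$ links the arguments $\pi/2$ and $\pi$. Summing over the roots of such an equation is a known source of functional equations for polylogarithms \cite{gangl,cgr}.

\begin{theorem}\label{thm:cubic}
Both analytically and motivically,
\begin{equation}\label{eq:cubic}
  G_{\pi/2}(2\eps,2\eps)-G_{\pi/2}(-2\eps,2\eps)-2G_\pi\bigl(\tfrac52\eps,\eps\bigr)=\frac{e^{-2\pi i\eps}-1}{\eps}\,2^{-\eps}B(\eps,2\eps).
\end{equation}
In particular, for every $w\ge3$,
\begin{equation}\label{eq:family}
  2^{w-1}\sum_{k\text{ odd}}\psi_{\pi/2}^{k,w-2-k}=\sum_{k\text{ odd}}\bigl(\tfrac52\bigr)^k\psi_\pi^{k,w-2-k}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\eps>0$ and $v=t(1-t)^2$. As $v$ runs from $0$ to $2$, the three roots $t$ move as follows. The first goes from $0$ to $1/3$ and then through the upper half-plane to $i$. The second goes from $1$ to $1/3$ and then through the lower half-plane to $-i$. The third goes from $1$ to $2$ along the real axis. The product of the roots is $v$. So the integrals of $(v/2)^\eps\,\md t/t$ along the three paths add up to $\int_0^2(v/2)^\eps\,\md v/v=1/\eps$.

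Put $K=\int_0^1(v/2)^\eps\,\md t/t=2^{-\eps}B(\eps,2\eps)/\eps$. By \eqref{eq:G}, the first integral is $K+G_{\pi/2}(2\eps,2\eps)$. The second is the complex conjugate of $G_{\pi/2}(2\eps,2\eps)$, which is $-G_{\pi/2}(-2\eps,2\eps)$.

In the third, put $s=1-t$ and $f(s)=(-s)^{2\eps}((1-s)/2)^\eps$. The integrand becomes $\md f/\eps-2f\,\md s/s$, and $s$ runs from $0$ to $-1$. We deform this path into the segment $[0,1]$ followed by the upper unit semicircle. The third integral is then $1/\eps-e^{-2\pi i\eps}K-2G_\pi(5\eps/2,\eps)$. Adding the three values gives \eqref{eq:cubic}.

In each term on the left of \eqref{eq:cubic}, $(a,b,c)$ is a permutation of $(\eps,2\eps,-3\eps)$ and $y\lambda_\sigma=\eps\lambda_\pi$. Thus $\mu=\beta-y\lambda_\sigma$ is the same series for all three terms. The right side $\Xi$ satisfies $D\Xi=\mu\otimes\Xi$. So Lemma~\ref{lem:lift} applies. Passing to $L$ and using Proposition~\ref{prop:pi} gives \eqref{eq:family}.
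\end{proof}

\begin{example}
The real part of \eqref{eq:cubic} is
\[
  \int_0^\pi\sin\tfrac{5\eps(\pi-\theta)}2\,\bigl(2\sin\tfrac\theta2\bigr)^\eps\md\theta
  -\int_0^{\pi/2}\sin(\eps(\pi-2\theta))\bigl(2\sin\tfrac\theta2\bigr)^{2\eps}\md\theta
  =\frac{\sin^2\pi\eps}{\eps}B(\eps,2\eps).
\]
The coefficient of $\eps^3$, together with $\Ls_3(\pi)=-\pi^3/12$, gives
\[
  \Ls_4^{(1)}\bigl(\tfrac\pi2\bigr)=\tfrac\pi2\Ls_3\bigl(\tfrac\pi2\bigr)+\tfrac5{16}\Ls_4^{(1)}(\pi)+\tfrac9{256}\pi^4.
\]
This agrees with the evaluation in terms of $\Li_4(1/2)$ in \cite{dk}.\qede
\end{example}

\subsection{Three sporadic relations}

For odd $m\ge3$ the distribution relations give $U_m(\sigma)=(\alpha_m(\sigma)-1)\zeta^\fl(m)$, where
\[
  \alpha_m(\pi)=2^{1-m}-1,\qquad\alpha_m(\tfrac\pi2)=2^{1-2m}-2^{-m},\qquad\alpha_m(\tfrac\pi3)=\tfrac12(1-2^{1-m})(1-3^{1-m}).
\]
In particular $U_m(\pi/2)=(\frac12+2^{-m})U_m(\pi)$. For even $w\ge4$ put $\rho_w:=\frac14+2^{-w}$. Then
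\begin{equation}\label{eq:rho}
  \lambda_{\pi/2}\otimes U_{w-1}(\pi/2)=\rho_w\,\lambda_\pi\otimes U_{w-1}(\pi).
\end{equation}
This suggests the combination $\Theta_w:=\psi_{\pi/2}^{w-3,1}-\rho_w\psi_\pi^{w-3,1}$.

\begin{theorem}\label{thm:spor}
The elements
\[
  \Theta_4,\qquad\Theta_6,\qquad\Theta_8-\tfrac{12393}{14336}\,\psi_{\pi/3}^{5,1},\qquad\Theta_{10}-\tfrac{153819}{167936}\,\psi_{\pi/3}^{7,1}
\]
lie in $P$. For even $w\ge8$ we have $\delta\psi_{\pi/3}^{w-3,1}\ne0$. For even $w\ge12$ the elements $\delta\Theta_w$ and $\delta\psi_{\pi/3}^{w-3,1}$ are linearly independent.
\end{theorem}

\begin{proof}
By \eqref{eq:j1} and \eqref{eq:rho},
\[
  \delta\Theta_w=\sum_k(g_{w-k}-g_k)\,\zeta^\fl(k)\wedge\zeta^\fl(w-k),\qquad
  \delta\psi_{\pi/3}^{w-3,1}=\sum_k(h_{w-k}-h_k)\,\zeta^\fl(k)\wedge\zeta^\fl(w-k).
\]
Here $k$ is odd with $3\le k<w/2$, and
\[
  g_m=2^{1-2m}-\bigl(\tfrac32+2^{1-w}\bigr)2^{-m},\qquad h_m=\alpha_m(\tfrac\pi3)-\tfrac12.
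\]
The wedges are linearly independent, and $h_{w-k}-h_k>0$.

For $w=4,6$ the sums are empty. For $w=8,10$ only $k=3$ occurs. The pair $(g_{w-3}-g_3,\,h_{w-3}-h_3)$ is then $(\frac{459}{4096},\frac7{54})$ and $(\frac{9495}{65536},\frac{205}{1296})$, respectively. This proves the first two claims.

Let $w\ge12$. We have $f_m:=g_m-h_m=-2^{-m}t_m$ with
\[
  t_m=\tfrac12+2^{1-w}-2^{1-m}-(\tfrac23)^{m-1}+3^{1-m}.
\]
Here $t_3=2^{1-w}-\frac1{12}<0$, while $\frac15<t_m<\frac35$ for $m\ge5$. Hence $f_{w-3}<0<f_3$ and $f_5<-\frac1{160}<f_{w-5}$. So the ratio $(g_{w-k}-g_k)/(h_{w-k}-h_k)$ is less than $1$ for $k=3$ and greater than $1$ for $k=5$.
\end{proof}

\begin{remark}
The relation of weight $4$ belongs to the family \eqref{eq:family}, and the other three do not. Lemma~\ref{lem:gen} will turn them into exact identities, but we do not derive their product terms. In weight $6$, a low-precision numerical evaluation suggests
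\[
  \int_0^{\pi/2}\bigl(\tfrac\pi2-\theta\bigr)^3\log^2\bigl(2\sin\tfrac\theta2\bigr)\md\theta-\frac{17}{64}\int_0^\pi(\pi-\theta)^3\log^2\bigl(2\sin\tfrac\theta2\bigr)\md\theta=\frac{483}{128}\zeta(3)^2-\frac{7083}{512}\zeta(6).
\]
This formula is not used below.\qede
\end{remark}

\section{Evaluations at other values}\label{sec:other}

The reductions at $\pi/2$ depend on the coincidence \eqref{eq:rho}. We now show that it is the only one of its kind.

\begin{theorem}\label{thm:tensor}
Let $n\ge2$. The tensors $\lambda_\sigma\otimes U_n(\sigma)$ with $0<\sigma<\pi$ and $\sigma\ne\pi/3$ are linearly independent.
\end{theorem}

\begin{proof}
\emph{Characters.} Let $\chi$ be a primitive Dirichlet character of conductor $f_\chi\mid N$ with $\chi(-1)=(-1)^{n-1}$. For $f_\chi\mid d$ consider the sum of $\bar\chi(s)\Li_n(e^{2\pi is/d})$ over $s\in(\Z/d)^\times$. For $d=f_\chi$ it is a Gauss sum times $L(n,\chi)$, hence nonzero. When $d$ is replaced by $pd$ with $p$ prime, it is multiplied by $p^{1-n}$ if $p\mid d$ and by $p^{1-n}-\bar\chi(p)$ otherwise.

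So a suitable multiple $r_\chi$ of $\sum_s\bar\chi(s)\reg_s$ has the following property. For $s$ prime to $d$, it sends $\Li_n^\fl(e^{2\pi is/d})$ to $0$ if $f_\chi\nmid d$, and otherwise to $\chi(s)\gamma_n(\chi,d)$, where
\[
  \gamma_n(\chi,d):=\frac{d^{1-n}}{\varphi(d)}\prod_{p\mid d}\bigl(1-\bar\chi(p)p^{n-1}\bigr).
\]
The same holds in weight one for every even character $\eta\ne1$. On $U_n(2\pi s/d)$, the number $\gamma_n$ is replaced by $\gamma_n'$, which is $\gamma_n-1$ if $\chi=1$ and $\gamma_n$ otherwise. For $n\ge2$ and $d>1$ we have $\gamma'_n(\chi,d)\ne0$. Indeed, no factor of $\gamma_n$ vanishes and $|\gamma_n(1,d)|<1$. In particular $U_n(\sigma)\ne0$ for $0<\sigma<\pi$.

Suppose there is a nontrivial relation. Denote its coefficient at $\sigma$ by $m(e^{i\sigma})$, and extend $m$ to $\mu_N$ by $m(1/z)=(-1)^{n-1}m(z)$ and $m(\pm1)=0$. For a primitive character $\nu$ with $f_\nu\mid d$, put
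\[
  M_\nu(d):=\sum_{s\in(\Z/d)^\times}\nu(s)\,m(e^{2\pi is/d}).
\]
If $\nu$ is the primitive character attached to $\eta\chi$, then applying $r_\eta\otimes r_\chi$ to the relation gives
\begin{equation}\label{eq:char}
  \sum_{d:\ f_\eta\mid d,\ f_\chi\mid d}M_\nu(d)\,\gamma_1(\eta,d)\,\gamma'_n(\chi,d)=0.
\end{equation}

\emph{The largest conductor.} The conductor of $\Q(\mu_d)$ is $d/2$ if $d\equiv2\pmod4$, and $d$ otherwise. Let $f$ be the largest conductor of a field $\Q(z)$ with $m(z)\ne0$. If $f\le4$, only $\sigma=\pi/2$ and $\sigma=2\pi/3$ occur. This is impossible, since $\lambda_{\pi/2}$ and $\lambda_{2\pi/3}$ correspond to $\sqrt2$ and $\sqrt3$ and are independent. So $f\ge5$.

The only multiples of $f$ that can occur as orders in the support of $m$ are $f$ and, if $f$ is odd, $2f$. Choose $\nu$ with $f_\nu\mid f$ such that $M_\nu(f)$ and $M_\nu(2f)$ are not both zero. Then $\nu(-1)=(-1)^{n-1}$.

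Call an even primitive character $\eta\ne1$ \emph{admissible} if $\gamma_1(\eta,f)\ne0$ and $\operatorname{lcm}(f_\eta,f_\chi)=f$, where $\chi$ is the primitive character attached to $\nu\bar\eta$. Every even character of conductor $f$ is admissible, and such characters exist because $f\ge5$. For admissible $\eta$, only $d=f$ and $d=2f$ contribute to \eqref{eq:char}, and the coefficient of $M_\nu(f)$ is nonzero. Hence $f$ is odd and $M_\nu(2f)\ne0$. If moreover $\eta\ne\nu$, then \eqref{eq:char} gives
\[
  -\frac{M_\nu(f)}{M_\nu(2f)}=\bigl(1-\bar\eta(2)\bigr)\bigl(2^{1-n}-\bar\nu(2)\eta(2)\bigr)=2^{1-n}+\bar\nu(2)-2^{1-n}\bar\eta(2)-\bar\nu(2)\eta(2).
\]
As $2^{1-n}<1$, the right side is an injective function of $\eta(2)$ on the unit circle. Therefore
\begin{equation}\label{eq:const}
  \eta(2)\text{ is the same for all admissible }\eta\ne\nu.
\end{equation}

\emph{Excluding each odd $f\ge5$.} Suppose first that a prime power $q\ge11$ exactly divides $f$. Fix primitive characters at the other prime powers of $f$. Let the component modulo $q$ run through the $h=\varphi(q)/2\ge5$ characters that make the product even. At most $h/3$ of these are imprimitive. Since $2$ has order at least $3$ in $(\Z/q)^\times/\{\pm1\}$, at most $h/3$ of them take any given value at $2$. As $h-h/3-1>h/3$, this contradicts \eqref{eq:const}. So $f\mid315$.

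If $7\mid f$ and $f\ne7$, multiply a fixed odd character of conductor $f/7$ by the three odd characters modulo $7$. This gives three distinct values at $2$. If $f=45$, the products of the odd primitive characters modulo $5$ and $9$ give four distinct values at $2$. Both cases contradict \eqref{eq:const}.

If $f=15$, the two even primitive characters take the values $\pm i$ at $2$. By \eqref{eq:const}, $\nu$ is one of them. The quadratic character $\eta$ modulo $5$ is then admissible, because $\nu\bar\eta=\bar\nu$ and $\eta(3)=-1$. But $\eta(2)=-1\ne\bar\nu(2)$, again contrary to \eqref{eq:const}.

It remains to treat $f\in\{5,7,9\}$. If $f=9$, the two even primitive characters differ at $2$, so $\nu$ is one of them and $f_\nu=9$. Let $p$ be the prime dividing $f$, and let $v_p$ extend the $p$-adic valuation. For $z$ of order $d>1$, the number $v_p(1-z)$ is $1/\varphi(d)$ if $d$ is a power of $p$, and $0$ otherwise. Applying $v_p\otimes r_\nu$ to the relation leaves only the order $d=f$, and gives $M_\nu(f)=0$. Now take an even $\eta$ of conductor $f$. Since $2$ generates $(\Z/f)^\times/\{\pm1\}$, we have $\eta(2)\ne1$ and so $\gamma_1(\eta,2f)\ne0$. Then \eqref{eq:char} gives $M_\nu(2f)=0$, a contradiction.
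\end{proof}

\section{Reducing log-sine integrals}\label{sec:main}

\subsection{A minimal set of generators}

\begin{theorem}\label{thm:main}
Let the essential integrals be defined by \eqref{eq:ess}.
\begin{itemize}
\item[(a)] Every $\Ls_n^{(k)}(\sigma)$ with $\sigma\in\pi\Q$ is a polynomial with rational coefficients in $\pi$, Clausen values at rational multiples of $\pi$, and essential integrals. For $0<\sigma\le\pi$ the same holds motivically.
\item[(b)] The motivic essential integrals are algebraically independent over $\cC^\fm$. Hence, under the period conjecture, the essential integrals are algebraically independent over $\cC$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $N$. Let $\cR$ be generated by $2\pi i$, the $\Li_w^\fm(z)$ with $z\in\mu_N$, and the motivic log-sine integrals at the arguments $\sigma\in(2\pi/N)\Z$ with $0<\sigma\le\pi$. Then $L_\cR$ is spanned by $P$ and the $\psi_\sigma^{k,j}$. By \eqref{eq:D} and $D\Li_w^\fm(z)=\Li_w^\fl(z)\otimes1$, Lemma~\ref{lem:gen} applies both to $\cR$ and to its subalgebra generated by $2\pi i$ and the $\Li^\fm_w(z)$. Since $N$ may be any multiple of $12$, the motivic statements follow once we show that
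\begin{center}
\emph{the essential $\bar\psi_\sigma^{k,j}$ form a basis of $L_\cR/P$.}
\end{center}
The real statement in (a) then follows on applying $\per$ and taking real or imaginary parts. Arguments outside $(0,\pi]$ reduce to arguments inside it and to zeta values by \cite[\S4]{bs}.

\emph{Spanning.} The coefficients with $j=0$ lie in $P$. The inessential coefficients at $\pi$ vanish by Proposition~\ref{prop:pi}, and those at $\pi/3$ are eliminated by \eqref{eq:u}. At $\pi/2$, Theorem~\ref{thm:spor} eliminates $(k,j)=(3,1),(5,1),(7,1)$, and then \eqref{eq:family} eliminates $k=1$.

\emph{Independence.} We use induction on the weight $w\ge3$. Suppose that
\[
  X=\sum n_\sigma^j\,\psi_\sigma^{w-2-j,j}\in P,
\]
where the rational numbers $n_\sigma^j$ vanish at inessential indices. Then $\delta X=0$. By \eqref{eq:delta}, the component of $\delta X$ in $L_1\otimes L_{w-1}$ gives
\begin{equation}\label{eq:c1}
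  \sum n_\sigma^j\,\lambda_\sigma\otimes\psi_\sigma^{w-2-j,j-1}=0.
\end{equation}
For $w\ge7$ we also use the component in $L_3\otimes(L_{w-3}/P_{w-3})$. Only the part $\zeta^\fl(3)T$ of $\beta$ contributes to it, and we get
\begin{equation}\label{eq:c3}
  \sum n_\sigma^j\,[x^{w-2-j}y^j]\bigl(T\bar\psi_\sigma\bigr)=0,
\end{equation}
where brackets denote extraction of a coefficient. The terms with $j=1$ in \eqref{eq:c3} vanish, since $T\bar\psi_\sigma$ is divisible by $y^2$.

\emph{Step 1: $n_\sigma^j=0$ for $j\ge2$ and $\sigma\ne\pi/3$.} Reduce the second factor of \eqref{eq:c1} modulo $P$. The terms with $j=1$ or $\sigma=\pi/3$ disappear. In the others $\lambda_\sigma\ne0$, and the second factors are distinct essential coefficients of weight $w-1$. The only exception is $\psi_{\pi/2}^{w-4,1}$ for $w=7,9,11$. For all other $w$ the claim follows from the induction hypothesis.

For $w=9,11$, Theorem~\ref{thm:spor} rewrites the exceptional factor using a nonzero multiple of $\bar\psi_{\pi/3}^{w-4,1}$. This essential coefficient occurs nowhere else. So $n_{\pi/2}^2=0$, and the claim follows as before.

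For $w=7$ we have $\bar\psi_{\pi/2}^{3,1}=\frac{17}{64}\bar\psi_\pi^{3,1}$. So all the numbers in question vanish except possibly $n_\pi^2$ and $n_{\pi/2}^2$, and
\[
  n_\pi^2+\tfrac{17}{128}\,n_{\pi/2}^2=0.
\]
The only essential index of weight $7$ at $\pi/3$ has $j=1$. Thus \eqref{eq:c3} reads $n_\pi^2\bar\psi_\pi^{1,1}+n_{\pi/2}^2\bar\psi_{\pi/2}^{1,1}=0$. Since $\bar\psi_{\pi/2}^{1,1}=\frac5{16}\bar\psi_\pi^{1,1}\ne0$, this gives $n_\pi^2+\frac5{16}n_{\pi/2}^2=0$. Hence both numbers vanish.

\emph{Step 2: the terms with $j=1$ and $\sigma\ne\pi/3$.} By \eqref{eq:j0}, equation \eqref{eq:c1} now reads
\[
  \sum_{\sigma\ne\pi/3}n_\sigma^1\,\lambda_\sigma\otimes U_{w-1}(\sigma)=0.
\]
If $w$ is odd, then $n_\pi^1=0$ by \eqref{eq:ess}, and Theorem~\ref{thm:tensor} shows that all these $n_\sigma^1$ vanish. If $w$ is even, Theorem~\ref{thm:tensor} and \eqref{eq:rho} show that they vanish for $\sigma\ne\pi,\pi/2$, and that $n_\pi^1=-\rho_wn_{\pi/2}^1$. For $w=4,6,8,10$ we have $n_{\pi/2}^1=0$ by \eqref{eq:ess}. Therefore
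\[
  X=n\,\Theta_w+\sum_jn_{\pi/3}^j\,\psi_{\pi/3}^{w-2-j,j},
\]
where the first term is absent unless $w$ is even and $w\ge12$.

\emph{Step 3: $n_{\pi/3}^j=0$ for $j\ge2$.} Suppose that the largest $j$ with $n^j_{\pi/3}\ne0$ is at least $2$, so that $w\ge8$. Put $d=w-2-3j$. By the induction hypothesis, the elements $u_{j',d'}$ of weight $w-3$ in \eqref{eq:u} are linearly independent. By \eqref{eq:lead}, the coefficient of $u_{j-1,d}$ in \eqref{eq:c3} is
\[
  \sum_{j'\le j}n_{\pi/3}^{j'}\,[x^{w-2-j'}y^{j'}]\,T^jq_d=n_{\pi/3}^j.
\]
This is a contradiction.

\emph{Step 4.} We are left with $X=n\Theta_w+n'\psi_{\pi/3}^{w-3,1}$, where $n'=0$ unless $w=5$ or $w\ge7$. For even $w$, Theorem~\ref{thm:spor} gives $n=n'=0$. For odd $w\ge5$ the first term is absent. By \eqref{eq:j1}, $\delta\psi_{\pi/3}^{w-3,1}$ then has the nonzero component $-\zeta^\fl(3)\wedge U_{w-3}(\pi/3)$, so $n'=0$.
\end{proof}

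Solving \eqref{eq:F} for $H(z)$ shows that the Nielsen polylogarithms at roots of unity generate the same motivic algebra. So Theorem~\ref{thm:main} describes their algebraic relations as well.

\begin{example}
The number of essential integrals of weight $n$ is as follows.
\[
\begin{array}{c|cccccccccc}
  n&3&4&5&6&7&8&9&10&11&12\\\hline
  \sigma=\pi/3&0&0&1&0&1&2&1&2&3&2\\
  \sigma=\pi/2&1&1&2&2&4&4&6&6&8&9\\
  \sigma=\pi&0&1&1&2&2&3&3&4&4&5\\
  \text{any other }\sigma&1&2&3&4&5&6&7&8&9&10
\end{array}
\]
The first row accounts for the new constants in weights $5$ and $7$, and for the absence of one in weight $6$, in \cite[Example 10]{bs}.\qede
\end{example}

\begin{example}
From the definitions, $\bar\psi_\sigma^{k,1}$ is the class of $\pm\Li^\fl_{k+2,1}(e^{i\sigma})$. Hence $\Li_{2,1}$ and $\Li_{3,1}$ at $i$ and at $e^{2\pi i/3}$ are nonzero modulo products and Clausen values, and so is $\Li_{4,1}(e^{i\pi/3})$. For $\Li_{3,1}(i)$ we use $\bar\psi_{\pi/2}^{1,1}=\frac5{16}\bar\psi_\pi^{1,1}$. This proves the motivic form of the irreducibility observed in \cite[Examples 7 and 10]{bs}.\qede
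\end{example}

\subsection{Closed forms}

\begin{corollary}\label{cor:closed}
Let $\sigma\in\pi\Q$, $0<\sigma\le\pi$ and $0\le k\le n-3$. Then $\Ls_n^{(k),\fm}(\sigma)\in\cC^\fm$ if and only if either $\sigma=\pi$ and $k=0$, or $\sigma=\pi/3$ and $(n,k)$ is one of
\[
  (3,0),\ (4,0),\ (6,0),\ (4,1),\ (5,1),\ (7,1),\ (6,2),\ (7,3).
\]
In these cases $\Ls_n^{(k)}(\sigma)\in\cC$. Under the period conjecture there are no others.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gen}, $\xi\in\cC^\fm$ if and only if $D\xi\in P\otimes\cH$. Put $j=n-k-2\ge1$. By \eqref{eq:D}, the condition is that the coefficient of $x^ky^j$ in $\bar\psi_\sigma\otimes E_\sigma$ vanishes.

Let $\sigma\ne\pi/3$. The motivic versions of $i\sigma$ and $\log(2\sin(\sigma/2))$ are algebraically independent by Lemma~\ref{lem:gen}. So the condition says that $\bar\psi_\sigma^{k',j'}=0$ for all $k'\le k$ and $j'\le j$. For $\sigma\ne\pi$ it fails because $\psi_\sigma^{0,1}$ is essential. For $\sigma=\pi$ it holds exactly when $k=0$, because $\psi_\pi^{0,j'}=0$ and $\psi_\pi^{1,1}$ is essential.

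For $\sigma=\pi/3$ we have $E_\sigma=e^{i\sigma x}$, so the condition says that $\bar\psi_{\pi/3}^{k',j}=0$ for all $k'\le k$. The $u_{l,d}$ are linearly independent. Hence $\bar\psi_{\pi/3}^{k',j}\ne0$ exactly when $x^{k'}y^j$ occurs in some $T^lq_d$ with $l\ge1$. The least such $k'$ is $0$ for $j=3$ and for $j\ge5$, as the products $T^lq_2^s$ show. For $j=1$ it is $2$, from $T$. The only products of degree less than $6$ are $T$ and $Tq_2$, which are odd in $y$. Since
\[
  T^2=x^4y^2-\tfrac12x^2y^4+\tfrac1{16}y^6,
\]
the least $k'$ is $4$ for $j=2$ and $2$ for $j=4$. This gives the eight pairs.
\end{proof}

\begin{example}
By \cite[Lemma 1]{bbk}, for $n\ge2$,
\[
  \sum_{m\ge1}\frac1{m^n\binom{2m}m}=-\frac{(-2)^{n-2}}{(n-2)!}\Ls_n^{(1)}\Bigl(\frac\pi3\Bigr).
\]
That paper evaluates the sum in $\cC$ for $n=2,3,4,5,7$. By Corollary~\ref{cor:closed}, these are the only $n\ge2$ for which a motivic evaluation in $\cC^\fm$ exists.\qede
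\end{example}

\end{document}
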